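# Jacobsthal Sums, Class Numbers and the Bentness of a Family of Binomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime, $q=p^k$, $d=q^3+q^2-q+1$ and $f(x)=\mathrm{Tr}_{4k}(ax^d+bx^2)$ with $a,b\in\mathrm{GF}(q^4)$. Helleseth and Kholosha showed that the exponential sum of $f(x)$ either takes one of three values or is given by a Jacobsthal sum of order $q+1$. They left open the values of these Jacobsthal sums and the distributions in both cases. We determine all of them for every odd $q$, in terms of class numbers and one cusp form of weight four. We also find all pairs $(a,b)$ for which $f(x)$ is bent. Apart from the quadratic functions and the Helleseth–Kholosha function there is exactly one class, and it occurs over $\mathrm{GF}(3^4)$.

**Keywords:** Class number, elliptic curve, Jacobsthal sum, $p$-ary bent function, Stickelberger's theorem, Walsh transform.

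## 1 Introduction

Let $p$ be an odd prime, $q=p^k$, $n=4k$ and $d=q^3+q^2-q+1$. This exponent is the $p$-ary analogue of a binary decimation treated by Niho [1] and Helleseth [2]. Helleseth and Kholosha proved in [3] that $\mathrm{Tr}_n(x^d+x^2)$ is a weakly regular bent function on $\mathrm{GF}(p^n)$. In [4] (see also the survey [5]) they turned to the whole family
$$f(x)=f_{a,b}(x)=\mathrm{Tr}_n\left(ax^d+bx^2\right),\qquad a,b\in\mathrm{GF}(p^n),$$
which is the subject of this paper. Note that $d=(q^2-1)(q+1)+2$ and $\gcd(d,q^4-1)=2$. Since $f_{a,b}(hx)=f_{ah^d,bh^2}(x)$, we call the pairs $(a,b)$ and $(ah^d,bh^2)$ with $h\neq0$ *equivalent*.

Write $F=\mathrm{GF}(q^4)$, $K=\mathrm{GF}(q^2)$, $\bar x=x^{q^2}$ and $U=\{u\in F\mid u\bar u=1\}$. Let $\zeta$, $\eta$ and $\chi$ be the quadratic characters of $\mathrm{GF}(q)$, $K$ and $F$, all vanishing at zero. Thus $\eta(z)=\zeta(z^{q+1})$ and $\chi(x)=\eta(x\bar x)$. With $\omega=e^{2\pi i/p}$, the *Walsh transform* of $f(x)$ and the *Jacobsthal sum* of order $q+1$ are
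$$S_f(y)=\sum_{x\in F}\omega^{f(x)-\mathrm{Tr}_n(yx)}\qquad\text{and}\qquad H_{q+1}(\beta)=\sum_{x\in K}\eta\left(x^{q+2}+\beta x\right),\quad\beta\in K.$$
The function is *bent* [6] if $|S_f(y)|=q^2$ for all $y$, and *regular* if, in addition, each $S_f(y)/q^2$ is a power of $\omega$. It is *plateaued* if $|S_f(y)|^2\in\{0,p^{n+m}\}$ for all $y$ and a fixed $m\geq0$. The case $m=0$ gives the bent functions.

For $b\neq0$ put $\mathcal J_b=\{a\in F\mid a^{q(q+1)}=b^{q+1},\ a^2\neq b^d\}$. The following is known about the exponential sum $S_f(0)$.

**Theorem 1 ([4]).** *Let $2N(a,b)$ be the number of zeros in $U$ of*
$$L(X)=\bar bX+aX^q+bX^{q^2}+\bar aX^{q^3}.$$
*Then $S_f(0)=q^2(2N(a,b)-1)$. For $b\neq 0$ the following holds.*

*(i) If $a\notin\mathcal J_b$ then $N(a,b)\le2$. If $a^{q(q+1)}=b^{q+1}$ and $a^2=b^d$ then $b$ is a square, $N(b^{d/2},b)=0$ and $N(-b^{d/2},b)=1$.*

*(ii) Let $a^{q(q+1)}=b^{q+1}$, take $g\in K^*$ with $g^{q-1}=-b^{q^3}/a$ and put $\beta=-b\bar b/g^2$. Then $a\in\mathcal J_b$ if and only if $\beta\notin\mathrm{GF}(q)$. In this case $2N(a,b)=q+1-H_{q+1}(\beta)/(q+1)$.*

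It was also shown in [4] that $|H_{q+1}(\beta)|\le2\sqrt q\,(q+1)$. The values of $H_{q+1}(\beta)$, their distribution and the frequencies of the three values in (i) were left as open problems, and we know of no later solution. We solve them in Sections 2 and 3 (Theorems 2 and 3). In Sections 4 and 5 we pass from $S_f(0)$ to the whole Walsh transform and find all bent and all plateaued functions in the family (Theorem 4).

The link between $H_{q+1}(\beta)$ and elliptic curves comes from [4]. Elliptic curves and Hecke operators have been used for other weight and correlation distributions, for instance in [7, 8, 9]. The cusp form that we meet was related to character sums by Ahlgren and Ono [10]. Section 4 uses Stickelberger's theorem, which was applied to monomial bent functions in [11, 12]. We combine it with the modular add-with-carry method of [13] and a cone condition in the spirit of [14].

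## 2 Values of the Jacobsthal Sums of Order $p^k+1$

For a negative discriminant $D$, let $h^*(D)$ be the class number of the quadratic order of discriminant $D$, divided by half the number of its units. For an integer $t$ define
$$W(t)=\begin{cases}\displaystyle\sum_{m\geq 1\text{ odd},\ m^2\mid t^2-4q}h^*\!\left(\frac{t^2-4q}{m^2}\right),&\text{if $t$ is even, $p\nmid t$ and $t^2<4q$}\\ h^*(-4p),&\text{if $t=0$ and $k$ is odd}\\ 1,&\text{if $t=0$, $k$ is even and $p\equiv3\pmod4$}\\ 0,&\text{otherwise.}\end{cases}$$

We need the count of elliptic curves $E$ over $\mathrm{GF}(q)$ with a given even trace $t(E)=q+1-\#E(\mathrm{GF}(q))$. It is due to Deuring, Waterhouse and Schoof [15], and we quote the weighted form from [8, Sec. 2.1]. Give each isomorphism class the weight $2/|\mathrm{Aut}(E)|$. Let $\mathcal H(D)=\sum h^*(D/m^2)$, summed over the $m\geq1$ for which $D/m^2$ is a discriminant. Then the total weights are as follows.

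| even trace $t$ | all curves | curves with all 2-torsion rational |
|---|---|---|
| $p\nmid t$, $t^2<4q$ | $\mathcal H(t^2-4q)$ | $\mathcal H((t^2-4q)/4)$ |
| $t=0$, $k$ odd | $\mathcal H(-4p)$ | $\mathcal H(-p)$ |
| $t=0$, $k$ even | $1$ if $p\equiv3\pmod 4$, else $0$ | $0$ |
| $t^2=4q$ | $(p-1)/12$ | $(p-1)/12$ |

No other even trace occurs. Subtracting the columns, we see that $W(t)$ is the total weight of the curves with trace $t$ and exactly one rational point of order two.

**Theorem 2.** *As $\beta$ runs through $K\setminus\mathrm{GF}(q)$, the sum $H_{q+1}(\beta)$ takes the value $(q+1)t$ exactly $(q-1)W(t)$ times. Moreover, $H_{q+1}(\beta)=(q+1)t$ implies $t\equiv q+\eta(\beta)\pmod4$.*

*Proof.* Put $A=\beta+\beta^q$ and $B=\beta^{q+1}$. The substitution $z=x^{q+1}$ gives
$$J(\beta):=\frac{H_{q+1}(\beta)}{q+1}=\sum_{z\in\mathrm{GF}(q)}\zeta(z)\eta(z+\beta)=\sum_{z\in\mathrm{GF}(q)}\zeta\left(z(z^2+Az+B)\right).\tag{1}$$
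Thus $J(\beta)=-t(E_{A,B})$, where $E_{A,B}$ is the curve $y^2=z(z^2+Az+B)$.

Every elliptic curve with a rational point $P$ of order two has such a model with $P=(0,0)$ and $B(A^2-4B)\ne0$. The isomorphisms between these models are $(z,y)\mapsto(c^2z,c^3y)$. Hence each pair $(E,P)$ comes from $(q-1)/|\mathrm{Aut}(E,P)|$ pairs $(A,B)$.

The point $P$ is the only rational point of order two if and only if $z^2+Az+B$ is irreducible. In that case $\mathrm{Aut}(E,P)=\mathrm{Aut}(E)$, and $(A,B)$ comes from exactly two elements $\beta$. Since $W(-t)=W(t)$, the first claim follows.

Further,
$$\sum_{c\in\mathrm{GF}(q)}\eta(c^2+\beta)=\sum_z(1+\zeta(z))\zeta(z^2+Az+B)=J(\beta)-1.$$
On the left, each pair $\{c,-c\}$ with $c\ne0$ contributes $\pm2$. So the left side is congruent to $\eta(\beta)+q-1$ modulo $4$. $\square$

In particular, the nonzero values of $J(\beta)$ are exactly the even integers $t$ with $p\nmid t$ and $t^2<4q$.

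We also need the moments of $J(\beta)$, separately over squares and nonsquares. Let $\tau_1$ be the coefficient of $X^p$ in
$$X\prod_{m\geq1}(1-X^{2m})^4(1-X^{4m})^4=X-4X^3-2X^5+24X^7-\cdots,$$
the newform of weight four and level eight. Put $\tau_0=2$ and $\tau_{j+1}=\tau_1\tau_j-p^3\tau_{j-1}$.

Deligne's theorem [16] and the Lefschetz trace formula (see [17, Secs. 1.1 and 2.2] for an account) give
$$\sum_{(E,C)}\frac{t(E)^2-q}{|\mathrm{Aut}(E,C)|}=\begin{cases}-2,&\text{if }M=2\\-3,&\text{if }M=4\\-4-\tau_k,&\text{if }M=8.\end{cases}\tag{2}$$
The sum is over the isomorphism classes of elliptic curves $E$ with a cyclic subgroup $C$ of order $M$, both defined over $\mathrm{GF}(q)$. The numbers $2,3,4$ count the cusps of $\Gamma_0(M)$, which are all rational. The space of cusp forms of weight four is zero for $M=2,4$, and is spanned by the form above for $M=8$.

**Lemma 1.** *Let $\epsilon=\pm1$. With all sums taken over $t\equiv q+\epsilon\pmod4$,*
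$$\sum2W(t)=q-\epsilon,\qquad\sum2W(t)\,t=0,\qquad\sum2W(t)\,t^2=q^2-1+\epsilon(\tau_k-q-1).$$

*Proof.* There are $(q-1)(q-\epsilon)/2$ elements $\beta\in K\setminus\mathrm{GF}(q)$ with $\eta(\beta)=\epsilon$, which gives the first identity. The second holds since $W(-t)=W(t)$ and $-t\equiv t\pmod4$.

For the third, put $D=A^2-4B$. For a function $\phi$ of $(A,B)$ write
$$\langle\phi\rangle=\frac1{q-1}\sum_{BD\neq0}\phi\cdot\left(t(E_{A,B})^2-q\right).$$
A pair $(E,C)$ with $|C|=2^j$ is the same as a chain of $j$ rational 2-isogenies in which no step is dual to the previous one. All curves in such a chain have the same trace.

The isogeny $E_{A,B}\to E_{-2A,D}$ with kernel generated by $(0,0)$ can be prolonged backwards in $1+\zeta(D)$ ways and forwards in $1+\zeta(B)$ ways. Indeed, these are the numbers of further rational points of order two on the two curves. So (2) reads
$$\langle1\rangle=-2,\qquad\langle1+\zeta(D)\rangle=\langle1+\zeta(B)\rangle=-3,\qquad\langle(1+\zeta(D))(1+\zeta(B))\rangle=-4-\tau_k.$$
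Hence $\langle\zeta(B)\rangle=\langle\zeta(D)\rangle=-1$ and $\langle\zeta(BD)\rangle=-\tau_k$. Since $\eta(\beta)=\zeta(B)$ in (1), we obtain
$$\sum2W(t)(t^2-q)=\langle(1-\zeta(D))(1+\epsilon\zeta(B))\rangle=-1-\epsilon+\epsilon\tau_k.$$
It remains to add $q(q-\epsilon)$. $\square$

## 3 Distribution of the Exponential Sum of $f(x)$

If $b=0$ and $a\neq0$ then $S_f(0)=-\chi(a)q^2$. This is a quadratic Gauss sum, because $\gcd(d,q^4-1)=2$. The next theorem covers every other $b$.

**Theorem 3.** *Fix $b\in F^*$ and put $\epsilon=\chi(b)$.*

*(i) As $a$ runs through $\mathcal J_b$, the sum $S_f(0)$ takes the value $q^2(q-t)$ exactly $2W(t)$ times for each $t\equiv q+\epsilon\pmod4$, and takes no other value.*

*(ii) As $a$ runs through $F\setminus\mathcal J_b$, the sum $S_f(0)$ takes the values $-q^2$, $q^2$ and $3q^2$ respectively $M_0$, $M_1$ and $M_2$ times, where*
$$\begin{aligned}M_0&=\tfrac18\left(5q^4-q^3-q^2-3q+\epsilon(q^2-3q+4-\tau_k)\right),\\ M_1&=\tfrac14\left(q^4+q^3+q^2-3q-\epsilon(q^2-q-2-\tau_k)\right),\\ M_2&=\tfrac18\left(q^4-q^3-q^2+q+\epsilon(q^2+q-\tau_k)\right).\end{aligned}$$

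*Proof.* Let $a$ run through the $q+1$ solutions of $a^{q(q+1)}=b^{q+1}$. Then $-b^{q^3}/a$ runs through the $(q+1)$-st roots of unity, so $g$ in Theorem 1 (ii) runs through $K^*/\mathrm{GF}(q)^*$. Therefore $\beta$ meets each coset of the group of squares of $\mathrm{GF}(q)^*$ in $\{\beta\in K\mid\eta(\beta)=\epsilon\}$ exactly once. These cosets have size $(q-1)/2$, and $J$ is constant on them by (1). Now (i) follows from Theorems 1 and 2.

For (ii), write
$$L(u)=\mathrm{Tr}^n_{2k}(\bar bu)+\mathrm{Tr}^n_{2k}(au^q).$$
A given $u\in U$ is a zero of $L$ for exactly $q^2$ values of $a$. If $u'\in U$ and $u'\neq\pm u$, then $u^q$ and $u'^q$ are linearly independent over $K$, because $U\cap K=\{\pm1\}$. So $u$ and $u'$ are both zeros for exactly one $a$. Writing $N=N(a,b)$, we get
$$\sum_{a\in F}N=\frac{q^2(q^2+1)}2,\qquad\sum_{a\in F}N(N-1)=\frac{q^4-1}4.$$
On $\mathcal J_b$ we have $2N=q+1-t$ and $4N(N-1)=(q-t)^2-1$. Subtracting these contributions by means of (i) and Lemma 1 leaves
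$$\begin{aligned}M_0+M_1+M_2&=q^4-q+\epsilon,\\ 2M_1+4M_2&=q^2(q^2+1)-(q+1)(q-\epsilon),\\ 8M_2&=q^4-1-(q^2-1)(q-\epsilon+1)-\epsilon(\tau_k-q-1).\end{aligned}$$
The solution of this system is the one stated. $\square$

For example, let $q=5$, so that $\tau_1=-2$. Then $(M_0,M_1,M_2)$ equals $(372,185,64)$ if $b$ is a square and $(368,195,56)$ otherwise.

Theorem 3 gives the distribution of the cross correlation $(S_f(0)-1)/2$ between the decimations by $d$ and $2$ of an $m$-sequence. It also gives the weight distribution of the corresponding cyclic code of length $(q^4-1)/2$, in which the word defined by $(a,b)$ has weight $(p-1)(q^4-S_f(0))/2p$.

## 4 Divisibility of the Walsh Coefficients of $f(x)$

In this section $ab\neq0$ and $R=q^4-1$. We show that divisibility of all $S_f(y)$ by $q^2$ puts a strong condition on $(a,b)$.

We work in $\mathbb Q_p$ extended by $\omega$ and the $R$-th roots of unity, and identify the residue field with $F$. Let $T$ be the Teichmüller character of $F$, let $\pi=\omega-1$, and let $\nu$ be the valuation with $\nu(\pi)=1$ and $\nu(p)=p-1$. For $0\le j<R$, let $\mathrm{wt}(j)$ be the sum of the base $p$ digits of $j$, and let $j^!$ be the product of their factorials. By Stickelberger's theorem [18, Ch. 1, Theorem 2.1], for $x\in F^*$,
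$$\omega^{\mathrm{Tr}_n(x)}=\sum_{j=0}^{R-1}\gamma_jT(x)^j\qquad\text{with}\qquad\gamma_j\equiv\pi^{\mathrm{wt}(j)}/j^!\pmod{\pi^{\mathrm{wt}(j)+1}}.\tag{3}$$
Define $C_0,\dots,C_{R-1}$ by
$$C_l=\frac1R\sum_{y\in F^*}S_f(y)T(y)^{-l},\qquad\text{so that}\qquad S_f(y)=\sum_{l=0}^{R-1}C_lT(y)^l\quad\text{for }y\neq0.\tag{4}$$
In particular, $C_0=(q^4-S_f(0))/R$.

Below, the index $r$ is taken modulo $4$. Let $e_0,\dots,e_3$ be the standard basis of $\mathbb Z^4$, let $\mathbf 1=(1,1,1,1)$, and let $\sigma$ be the cyclic shift with $\sigma e_r=e_{r+1}$. For $w=(w(0),\dots,w(3))$ put $|w|=\sum w(r)$ and $[w]=\sum w(r)q^r$.

Let $v_r=\mathbf 1-2e_r$, so that $[v_{r+1}]\equiv dq^r\pmod R$. Let $V$ consist of the eight vectors $2e_r$ and $v_r$. Attach to them the coefficients
$$\phi_{2e_r}=b_r:=b^{q^r}\qquad\text{and}\qquad\phi_{v_r}=c_r:=a^{q^{r-1}}.$$
Thus $c_1=a$ and $c_3=\bar a$. For $w\in\mathbb Z^4$ define
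$$\Gamma(w)=\sum\prod_{v\in V}\frac{\phi_v^{m_v}}{m_v!}\in F,$$
where the sum is over all $(m_v)_{v\in V}$ with $0\le m_v<p$ and $\sum m_vv=w$. Clearly $\Gamma(\sigma w)=\Gamma(w)^q$. Inspecting $V$, we see that $\Gamma(w)\neq0$ requires two conditions:

- the *parity condition*: all coordinates of $w$ have the same parity;
- the *cone condition*: $w(r)+w(r')\geq0$ for all $r\neq r'$.

Finally, write $0<l<R$ as $l=\sum_{t=0}^{k-1}p^t[\ell_t]$ with $\ell_t\in\{0,\dots,p-1\}^4$, and put
$$\Lambda(l)=\sum_{\substack{r_0,\dots,r_k\bmod 4\\ r_0=r_k+1}}\ \prod_{t=0}^{k-1}\Gamma\big(p(\mathbf 1-e_{r_{t+1}})-(\mathbf 1-e_{r_t})-\ell_t\big)^{p^t}.\tag{5}$$
The argument of $\Gamma$ in (5) is congruent to $e_{r_t}+e_{r_{t+1}}+\ell_t$ modulo $2$.

**Lemma 2.** *Let $0<l<R$. If $\mathrm{wt}(l)$ is odd then $C_l=0$. In all cases*
$$\nu(C_l)\geq\tfrac12\big(3k(p-1)+\mathrm{wt}(l)\big),$$
*with equality if and only if $\Lambda(l)\neq0$.*

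*Proof.* Since $f(x)$ is even, $S_f(y)=S_f(-y)$. Expanding this sum by (3) gives
$$C_l=R\gamma_l\sum\gamma_i\gamma_jT(a^ib^j),\tag{6}$$
summed over $0\le i,j<R$ with $di+2j+l\equiv0\pmod R$. There are no such pairs if $\mathrm{wt}(l)$ is odd, since then $l$ is odd.

Take a term of (6). Let $i_{t,r}$ and $j_{t,r}$ be the digits of $i$ and $j$ at $p^tq^r$, and put
$$w_t=\sum_r(i_{t,r}v_{r+1}+2j_{t,r}e_r),\qquad z_t=w_t+\ell_t\qquad(0\le t<k).$$
Extend the sequence by $z_{t+k}=\sigma^{-1}z_t$, and define the carries
$$u_t=\frac1R\sum_{m=0}^{n-1}p^mz_{t+m}.$$
They are the unique rational solution of
$$pu_{t+1}-u_t=z_t,\qquad u_{t+k}=\sigma^{-1}u_t.\tag{7}$$
We have $Ru_0(0)=\sum_{t<k}p^t[z_t]\equiv di+2j+l\pmod R$. Since $p\nmid R$, it follows from (7) that the congruence in (6) is equivalent to all $u_t$ being integral.

Every $z_t$ satisfies the cone condition. The sum defining $u_t$ contains all cyclic shifts of all of $z_0,\dots,z_{k-1}$, and some $\ell_{t'}$ is nonzero. Hence $u_t(r)+u_t(r')\geq1$ for all $r\neq r'$.

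If all coordinates of $u_t$ are positive then $|u_t|\geq4$. If one of them equals $-m\le0$, then the other three are at least $m+1$, and $|u_t|\geq2m+3$. So $|u_t|\geq3$, with equality if and only if $u_t=\mathbf 1-e_r$ for some $r$. Summing (7) over $t$ and over the coordinates, we get
$$2\,\mathrm{wt}(i)+2\,\mathrm{wt}(j)+\mathrm{wt}(l)=(p-1)\sum_{t=0}^{k-1}|u_t|\geq3k(p-1).$$
The term has valuation $\mathrm{wt}(i)+\mathrm{wt}(j)+\mathrm{wt}(l)$, so the bound follows.

The bound is attained exactly by the terms with $u_t=\mathbf 1-e_{r_t}$ for $0\le t\le k$, and then $r_0=r_k+1$ by (7). Conversely, any choice of such $r_t$ and of digits satisfying (7) gives a term of (6). (The values $i=R$ and $j=R$ cannot arise, as their weight is too large.) By (3), the sum of $\gamma_i\gamma_jT(a^ib^j)/\pi^{\mathrm{wt}(i)+\mathrm{wt}(j)}$ over these terms reduces to $\Lambda(l)$ modulo $\pi$. $\square$

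**Lemma 3.** *Let $f(x)$ be plateaued. Then $\Lambda(l)=0$ whenever $0<\mathrm{wt}(l)<k(p-1)$. If $k=1$, this also holds for $\mathrm{wt}(l)=p-1$.*

*Proof.* Automorphisms of $\mathbb Q(\omega)$ preserve $\nu$ and act trivially on the residue field $\mathrm{GF}(p)$. Therefore $\nu(S_f(y))\geq2k(p-1)$ for all $y$, with strict inequality if $f(x)$ is not bent. By (4), the same holds for all $C_l$. Lemma 2 now gives the claim, except when $k=1$, $\mathrm{wt}(l)=p-1$ and $f(x)$ is bent.

So let $k=1$ and let $f(x)$ be bent. Let $\rho(y)\in\mathrm{GF}(p)$ be the residue of $S_f(y)/p^2$. Then $\rho(y)=\pm1$. For $c\in\mathrm{GF}(p)^*$ we have $f(cx)=c^2f(x)$, so $S_f(cy)$ is a conjugate of $S_f(y)$ and $\rho(cy)=\rho(y)$. By (4),
$$Q(y):=\rho(y)-\rho(0)=\sum_{l>0}\kappa_ly^l,$$
where $\kappa_l$ is the residue of $C_l/p^2$. The invariance of $\rho$ gives $\kappa_l=0$ unless $p-1$ divides $l$, and Lemma 2 gives $\kappa_l=0$ for $\mathrm{wt}(l)>p-1$. Thus $Q$ is a form of degree $p-1$ on the $\mathrm{GF}(p)$-space $F$, and it takes only the values $0$ and $-2\rho(0)$.

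A form of this degree sums to zero over every two-dimensional subspace. So among the $p+1$ one-dimensional subspaces of such a subspace, $Q$ is nonzero on none or on exactly $p$. It follows that the zeros of $Q$ form a subspace of codimension at most one.

If $Q\neq0$, then $Q(y)=-2\rho(0)\mathrm{Tr}_4(zy)^{p-1}$ for some $z\neq0$, and so $\kappa_{p-1}\neq0$. But $\Lambda(p-1)=0$ by the parity condition, since $r_0\neq r_1$ are adjacent and $\ell_0=(p-1)e_0$ is even. This contradicts Lemma 2. Hence $Q=0$, and Lemma 2 gives $\Lambda(l)=0$ for $\mathrm{wt}(l)=p-1$. $\square$

**Proposition 1.** *If $ab\neq0$ and $f(x)$ is plateaued, then either $a^{q(q+1)}=b^{q+1}$, or $q\in\{3,9\}$ and $b=a(a/\bar a)^{(q-1)/2}$.*

*Proof.* Put $w^*=(p-1,p-1,p-1,3-p)$ and $\Delta=\Gamma(w^*)$. The map
$$w\mapsto\tfrac12\big(w(0)+w(3),\,w(1)+w(3),\,w(2)+w(3)\big)$$
sends $V$ bijectively onto $\{0,1\}^3$ and sends $w^*$ to $(1,1,1)$. Also, $|w^*|=2p$. So the only decompositions of $w^*$ are
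$$(p-1)v_3+2e_3,\qquad(p-2)v_3+v_r+2e_r\quad(r=0,1,2),\qquad(p-3)v_3+2e_0+2e_1+2e_2.$$
With $E_r=b_rc_r$, Wilson's theorem gives
$$\Delta=-c_3^{p-3}\big(b_3c_3^2-c_3(E_0+E_1+E_2)+2b_0b_1b_2\big).\tag{8}$$

Suppose that $\Delta=0$. Multiplying by $b_3$, we see that $E_3$ is a zero of
$$2X^2-(E_0+E_1+E_2+E_3)X+2b_0b_1b_2b_3,$$
which has coefficients in $\mathrm{GF}(q)$. Hence $E_3\in K$, so $E_1=E_3$ and $E_0=E_2$, and the equation becomes $E_2E_3=b_0b_1b_2b_3$. This says that $c_2c_3=b_0b_1$, that is, $a^{q(q+1)}=b^{q+1}$. From now on we may therefore assume $\Delta\neq0$.

Let $\ell\in\{0,\dots,p-1\}^4$ be congruent to $e_0+e_3$ or $e_1+e_2$ modulo $2$. Take $l$ with $\ell_0=\ell$ and $\ell_t=(p-3)e_3$ for $t\geq1$. In (5), the parity condition forces $r_1=\dots=r_k$, and then $(r_0,r_1)=(0,3)$ or $(2,1)$. Hence $\Lambda(l)$ equals
$$\lambda(\ell):=\Gamma(\alpha-\ell)P+\Gamma(\alpha'-\ell)P',\tag{9}$$
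where
$$\alpha=(p,p-1,p-1,-1),\qquad\alpha'=(p-1,-1,p,p-1),$$
$$P=\Delta^{p+\dots+p^{k-1}}\neq0,\qquad P'=\Gamma(p-1,0,p-1,2)^{p+\dots+p^{k-1}}.$$
For $k=1$ we read $P=P'=1$. Since $\mathrm{wt}(l)=|\ell|+(k-1)(p-3)$, Lemma 3 shows that $\lambda(\ell)=0$ if $|\ell|\le p-1$. It also gives $\lambda(\ell)=0$ if $|\ell|=p+1$ and $k\geq3$.

First, assume $p\geq5$. The function $\frac12(w(1)+w(2))$ equals $1$ on $V'=\{2e_1,2e_2,v_0,v_3\}$ and $0$ on the rest of $V$. So it equals $\sum_{v\in V'}m_v$ for every decomposition of $w$. Lowering one $m_v$ at a time, we obtain
$$\tfrac12\big(w(1)+w(2)\big)\Gamma(w)=\sum_{v\in V'}\phi_v\Gamma(w-v)\qquad\text{if }w(1)+w(2)<2p.\tag{10}$$
The inequality ensures that the bounds $m_v<p$ do not interfere.

Take $\mu=(1,0,0,p-4)$. The four vectors $\mu+v$ with $v\in V'$ are
$$(1,2,0,p-4),\quad(1,0,2,p-4),\quad(0,1,1,p-3),\quad(2,1,1,p-5).$$
So $\lambda$ vanishes at $\mu$ and at these four vectors. We have $\alpha-\mu=w^*$ and $\alpha'-\mu=w':=(p-2,-1,p,3)$. Applying (10) to $w^*$ and $w'$ gives
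$$0=\lambda(\mu)=\Delta P+\Gamma(w')P',\qquad0=\sum_{v\in V'}\phi_v\lambda(\mu+v)=-\Delta P-\tfrac12\Gamma(w')P'.$$
Thus $\Delta P=0$, a contradiction.

Next, assume $p=3$ and $k\geq3$, and take $\ell=(2,1,1,0)$. Then $\alpha-\ell=v_3$, while $\alpha'-\ell=(0,-2,2,2)$ violates the cone condition. So $0=\lambda(\ell)=c_3P$, again a contradiction.

Finally, assume $p=3$ and $k\le2$, and take $\ell=e_0+e_3$. Then $\alpha-\ell=2v_3$ and $\alpha'-\ell=v_1+2e_2$, and these decompositions are unique. Also, $P'=\bar P$. Therefore
$$0=\lambda(e_0+e_3)=a\bar b\bar P-\bar a^2P.\tag{11}$$
For $k=1$ this gives $b=a^2/\bar a$. For $k=2$, taking norms to $K$ gives $a\bar a=b\bar b$, that is, $c_1c_3=b_0b_2$. Then (8) becomes
$$\Delta=-c_3(E_1+E_3-E_0-E_2)\in\bar aK.$$
So $P/\bar P=(\bar a/a)^3$, and (11) gives $b=a(a/\bar a)^4$. $\square$

## 5 Bentness of $f(x)$

**Theorem 4.** *Let $(a,b)\neq(0,0)$. Then $f(x)=\mathrm{Tr}_n(ax^d+bx^2)$ is bent if and only if one of the following holds:*

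*(i) $a=0$;*

*(ii) $b$ is a square and $a=b^{d/2}$;*

*(iii) $q=3$, $b$ is a nonsquare and $a=-b^{17}$.*

*In case (iii), $f(x)$ is regular. In all cases other than (i)–(iii), $f(x)$ is not even plateaued.*

The pairs in (ii) are those equivalent to $(1,1)$. We treat the cases left by Proposition 1 in three subsections and then complete the proof.

Put $I=\{s\in F\mid\bar s=-s\}$ and fix a nonzero $\theta\in I$. Then $I=\theta K$ and $\chi(\theta)=-1$. The squares of the nonzero elements of $I$ are exactly the nonsquares of $K$. Since $h^d$ runs through all squares of $F^*$, every pair with $a\neq0$ is equivalent to one with $a=1$ or $a=\theta$.

Let $G(x)=\mathrm{Tr}^n_{2k}(ax^d+bx^2)$, which equals $x\bar xL(\bar x/x)$ for $x\neq0$. Define $\varphi:I\to K$ by
$$\varphi(s)=G(1+s)=(1-s^2)L(u),\qquad u=\frac{1-s}{1+s}\in U.$$
Here
$$u-u^{-1}=\frac{-4s}{1-s^2}\qquad\text{and}\qquad u+u^{-1}=\frac{2(1+s^2)}{1-s^2}.$$

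**Lemma 4.** *Let $f(x)$ be bent. If $L(1)=0$ then $\varphi$ is a bijection. Otherwise there are exactly $q^2-1$ ordered pairs $s\neq s'$ with $\varphi(s)=\varphi(s')$.*

*Proof.* If $h^2\in K^*$ then $h^d=h^2$, and so $G(hx)=h^2G(x)$. Hence $\mathrm{Tr}_{2k}(h^2G(x))=f(hx)$, and all functions $\mathrm{Tr}_{2k}(cG(x))$ with $c\in K^*$ are bent. Their derivatives are balanced, so $G(x+\theta)=G(x)$ has exactly $q^2$ solutions.

For $x=c\theta$ with $c\in K$, this equation reads $(2c+1)\theta^2L(1)=0$. It has $q^2$ solutions if $L(1)=0$ and one solution otherwise.

Any other $x$ is uniquely of the form $c(1+s)$ with $c\in K^*$ and $s\in I$. Then $x+\theta=c(1+s')$ with $s'=s+\theta/c$, and the equation reads $\varphi(s)=\varphi(s')$. The map $(c,s)\mapsto(s,s')$ is a bijection onto the pairs with $s\neq s'$. $\square$

### 5.1 Case $b=0$

**Proposition 2.** *No function $\mathrm{Tr}_n(ax^d)$ is bent.*

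*Proof.* It suffices to take $a=\theta$ and $a=1$.

Let $a=\theta$. Then $L(1)=0$ and $\varphi(s)=-4\theta s^q(1-s^2)^{1-q}$. Put $\delta=\theta^{q+1}$, so that $\delta^q=-\delta$. Let $\mathcal C\subset I$ be the set of the $q+1$ solutions of $s^{q+1}=\delta$. The map $s\mapsto s^q(1-s^2)^{1-q}$ sends $\mathcal C$ into $\{s^q\mid s\in\mathcal C\}$.

If this map were injective, comparing products would give $\prod_{s\in\mathcal C}(1-s^2)^{q-1}=1$. But $\prod_{s\in\mathcal C}(1-s^2)=(1-\delta)^2$, and $(1-\delta)^{2q}=(1+\delta)^2\neq(1-\delta)^2$. So $\varphi$ is not injective, and Lemma 4 applies.

Let $a=1$. Then $L(1)=2$ and $\varphi(s)=4z^q/(z+1)$, where $z=(1+s^2)/(1-s^2)$. The pairs $(s,-s)$ already account for $q^2-1$ coincidences. As $s$ runs through $I\setminus\{0\}$, the element $z$ takes every value in $K$ with $\eta(z^2-1)=-1$. By Lemma 4, it suffices to find two such $z$ with the same value of $z^q/(z+1)$.

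Suppose that $D\in\mathrm{GF}(q)$ and that both $D$ and $(D-1)(D-9)$ are nonsquares. Then the two elements $z=(-1\pm\sqrt D)/2$ satisfy $z^q=-(z+1)$ and $\eta(z^2-1)=\zeta((D-1)(D-9))=-1$, as required. To see that such a $D$ exists, consider
$$\sum_D\big(1-\zeta(D)\big)\big(1-\zeta((D-1)(D-9))\big)=q+1+\sum_D\zeta\big(D(D-1)(D-9)\big).$$
For $p>3$, the right side counts the points of an elliptic curve and so is positive, while the terms with $D\in\{0,1,9\}$ on the left vanish. For $p=3$, the right side is at least $q$, while those terms contribute $1$. In both cases some other term is nonzero. $\square$

### 5.2 Case $a^{p^k(p^k+1)}=b^{p^k+1}$

**Proposition 3.** *If $a^{q(q+1)}=b^{q+1}\neq0$ and $f(x)$ is bent, then $b$ is a square and $a=b^{d/2}$.*

*Proof.* Assume the contrary. If $a\in\mathcal J_b$ then $2N(a,b)=q+1-t>0$, since $t^2<4q$. Otherwise $a=-b^{d/2}$ and $N(a,b)=1$ by Theorem 1 (i). So $G(h)=0$ for some $h\neq0$. The condition $a^{q(q+1)}=b^{q+1}$ is preserved by equivalence, because $dq(q+1)\equiv2(q+1)\pmod{q^4-1}$. Replacing $f(x)$ with $f(hx)$, we may assume $L(1)=0$.

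As observed in [4, Proposition 1], our condition gives $\bar aL(x)^q=b^qL(x)$ for all $x\in F$. Thus all values of $L$ lie in $c\,\mathrm{GF}(q)$ for a fixed $c\in K^*$.

If $\varphi(s)=c$, then $s^2\in\mathrm{GF}(q)$. So $s^2$ is not a nonsquare of $K$, which forces $s=0$. But $\varphi(0)=L(1)=0$. Hence $\varphi$ misses the value $c$, contradicting Lemma 4. $\square$

### 5.3 Cases $p^k=3$ and $p^k=9$

Since $d\equiv-2q\pmod{q^2+1}$, the relation $b=a(a/\bar a)^{(q-1)/2}$ is preserved by equivalence. Up to equivalence, its solutions are $(1,1)$ together with $(\theta,-\theta)$ for $q=3$, and $(1,1)$ together with $(\theta,\theta)$ for $q=9$.

For $(a,b)=(\theta,\pm\theta)$ and $u\in U$ we have
$$L(u)=\theta(z^q\mp z),\qquad z=u-u^{-1}\in I.\tag{12}$$
A nonzero $z\in I$ has $z^{q^2-1}=-1$, so $z^{q-1}\neq\pm1$. Hence $L(u)=0$ only for $u=\pm1$, and $N(a,b)=1$.

**Proposition 4.** *For $q=3$, the function $f_{\theta,-\theta}(x)$ is regular bent. For $q=9$, the function $f_{\theta,\theta}(x)$ is not bent.*

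*Proof.* Let $q=3$ and $\mathrm{wt}(l)=2$. If $\ell_0=2e_r$ or $\ell_0=e_r+e_{r+2}$, then $\Lambda(l)=0$ by the parity condition. If $\ell_0=e_r+e_{r+1}$, then $\Lambda(l)$ is a conjugate of $\lambda(e_0+e_3)=a\bar b-\bar a^2$, computed as in (11). This is zero for $(a,b)=(\theta,-\theta)$. By Lemma 2, $\nu(C_l)>4$ for all $l>0$.

Further, $S_f(0)=9$ and $C_0=9/10$. So for every $y$, the number $S_f(y)/9$ lies in $\mathbb Z[\omega]$ and is congruent to $1$ modulo $\pi$. In particular, $|S_f(y)|\geq9$, and Parseval's identity forces equality for all $y$. A unit of $\mathbb Z[\omega]$ that is congruent to $1$ modulo $\pi$ is a power of $\omega$.

Let $q=9$. By (12), $L(1)=0$ and
$$\varphi(s)=-\theta\psi(s),\qquad\psi(s)=s\left(\frac{s^8}{(1-s^2)^8}-1\right).$$
Note that $\psi(s^3)=\psi(s)^3$ and $\psi(s^{-1})=s^{-2}\psi(s)$.

Let $\xi\in K$ be a zero of $X^4+X-1$, which is irreducible over $\mathrm{GF}(3)$. Its norm to $\mathrm{GF}(3)$ is $-1$, so $\xi$ is a nonsquare in $K$, and $\xi=s^2$ for some $s\in I$. Raising $1-\xi=\xi^4$ to the power $27$ gives $1-\xi^{27}=\xi^{108}=\xi^{28}$. Therefore
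$$\psi(s)=s\left(\xi^{-28}-1\right)=s\,\xi^{-1}=s^{-1}.$$
It follows that $\psi(s^3)=s^{-3}=\psi(s^{-1})$. Since $\xi^2\neq1$, we have $s^3\neq s^{-1}$. So $\varphi$ is not injective, and $f(x)$ is not bent by Lemma 4. $\square$

*Proof of Theorem 4.* In case (i), $f(x)$ is a nondegenerate quadratic form. Case (ii) is bent by [3]. For $q=3$ we have $\theta^{16}=1$, so the pairs in (iii) are those equivalent to $(\theta,-\theta)$, and Proposition 4 applies.

Conversely, let $f(x)$ be bent with $a\neq0$. Then $b\neq0$ by Proposition 2, and Propositions 1, 3 and 4 leave only (ii) and (iii).

It remains to exclude $|S_f(y)|^2\in\{0,p^{n+m}\}$ with $m>0$. Suppose this holds. Since $S_f(0)\neq0$, we get $2N(a,b)-1=p^{m/2}$ and $N(a,b)\geq2$. This excludes $ab=0$, where $|S_f(0)|=q^2$, and it excludes the pairs of Section 5.3. So $a\in\mathcal J_b$ by Proposition 1 and Theorem 1 (i).

By Theorem 3, $q-t=p^{m/2}$ with $W(t)\neq0$. Then $p\mid t$, which forces $t=0$. Thus $S_f(0)=q^3$, and $L$ has $q+1$ zeros in $U$. By Parseval's identity, $S_f$ is nonzero at exactly $q^2$ points.

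For each zero $u$ of $L$ in $U$, the function $f(x)$ vanishes on the $K$-line $\{x\mid\bar x=ux\}$. Hence $S_f$ sums to $q^4$ over the orthogonal complement $Y_u$ of this line. So each $Y_u$ contains at least $q$ points where $S_f\neq0$, one of which is $0$. The $q+1$ spaces $Y_u$ meet pairwise in $0$, so together they contain all $1+(q+1)(q-1)=q^2$ such points. This gives
$$\sum_{y\in F}S_f(y)=(q+1)q^4-q\cdot q^3=q^5,$$
whereas this sum equals $q^4\omega^{f(0)}=q^4$. $\square$

The function $\mathrm{Tr}_4\big(\theta(x^{34}-x^2)\big)$ with $\theta^8=-1$, which represents case (iii), is regular. This distinguishes it from the function of [3], whose Walsh coefficients all have the form $-q^2\omega^i$. We make no claim about its equivalence to ternary bent functions from other constructions. Nor have we evaluated the individual coefficients $S_f(y)$ with $y\neq0$ for the functions in the family that are not bent.
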